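\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clH}{\overline{H}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}

\title{Nonuniqueness in the Dirichlet problem for $p$-harmonic functions
in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
A harmonic function of sublinear growth in a half-space is determined by its
boundary values. We show that this is false for $p$-harmonic functions whenever
$1<p<2$. For every $n\ge2$ and $0<\alpha<1$, we give explicit boundary data
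with two different $\alpha$-H\"older continuous $p$-harmonic extensions.
For $n\ge3$, we construct a one-parameter family of Lipschitz solutions with
the same boundary values, logarithmic growth and bounded differences.
In the opposite direction, we prove for all $1<p<\infty$ that bounded solutions
are unique when the dilations of the boundary data are equicontinuous away from
the origin.}

\section{Introduction}

This paper is about uniqueness for the $p$-Laplace equation
\[
\Delta_p u:=\dvg(|\nabla u|^{p-2}\nabla u)=0
\]
in the half-space $H=\{x\in\R^n:x_n>0\}$, where $n\ge2$ and $1<p<\infty$.
Its continuous weak solutions are called $p$-harmonic.
By a \emph{solution with boundary data} $f\in C(\partial H)$ we mean a function
$u\in C(\clH)$ which is $p$-harmonic in $H$ and equals $f$ on $\partial H$.

The function $x_n$ shows that uniqueness requires a growth restriction.
When $p=2$, there is at most one solution with $u(x)=o(|x|)$ as $x\to\infty$.
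When $f=0$, the same holds for every $p$, by the Phragm\'en--Lindel\"of theorem
of Lindqvist~\cite{Lind}. The basic question is whether it holds for general
$p$ and $f$. To our knowledge this has been open for every finite $p\ne2$.
We answer it in the negative for all $1<p<2$ and in all dimensions.

\begin{thm}\label{thm-power}
Let $1<p<2$, $n\ge2$ and $0<\alpha<1$. If $k$ is large enough, then there are
at least two solutions with boundary data
\[
f(x)=|x|^\alpha\sin(k\log|x|),\qquad f(0)=0,
\]
which are $\alpha$-H\"older continuous in $\clH$, and thus satisfy
$|u(x)|\le C|x|^\alpha$.
\end{thm}

One might still hope for uniqueness if the solutions grow more slowly than all
powers, or if their difference is bounded. Even together, these conditions do
not suffice.

\begin{thm}\label{thm-log}
Let $1<p<2$ and $n\ge3$. There are $\kappa>0$, $f\in C^2(\partial H)$ and
Lipschitz solutions $u_b$, $b\in\R$, all with boundary data $f$, such that
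\[
|u_0(x)|\le C\log^\kappa(2+|x|)\quad\text{and}\quad |u_b-u_0|\le|b|
\qquad\text{in }H,
\]
and $u_b(x)-u_0(x)\to b$ as $x\to\infty$ in any cone $\{x:x_n\ge\eta|x|\}$,
$\eta>0$.
\end{thm}

Thus an additional boundary value can be prescribed at infinity, although this
point has zero $p$-harmonic measure. The nonuniqueness survives every bounded
continuous perturbation of $f$, see Corollary~\ref{cor-stable}.

Our third result shows that the growth in Theorem~\ref{thm-power} is essential.
It applies to continuous data which equal $\sin(k\log|x|)$ for $|x|\ge1$, and
also to continuous data with uniform radial limits at infinity.

\begin{thm}\label{thm-unique}
Let $1<p<\infty$ and $n\ge2$. Assume that $f\in C(\partial H)$ is bounded and
that the functions $x\mapsto f(Rx)$, $R\ge1$, are equicontinuous on compact
subsets of $\partial H\setminus\{0\}$. Then there is exactly one bounded
solution with boundary data $f$.
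\end{thm}

We do not settle the uniqueness question for unbounded data when $p>2$, nor
for arbitrary bounded continuous data.

The counterexamples rest on the following observation. The difference of two
solutions $u$ and $v$ satisfies a linear equation with conductivity comparable
to $(|\nabla u|+|\nabla v|)^{p-2}$, which for $p<2$ is small where the gradients
are large. Rapidly oscillating data with suitable symmetries produce a solution
$u$ which is very steep in a thin layer along $\partial H$ and almost constant
above it. This layer acts as an insulator. Seen from inside, $v-u$ then nearly
satisfies a Neumann condition, even though it vanishes on $\partial H$.

The Dirichlet problem in unbounded sets is well understood when the data are
continuous also at infinity, see
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~9]{HKM} and, for the regularity
of the point at infinity, Bj\"orn--Bj\"orn--Manolis~\cite{BBM}.
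Comparison and resolutivity results under $p$-parabolicity assumptions were
obtained by Holopainen--Pigola--Veronelli~\cite{HPV} and Hansevi~\cite{Han}.
For the $\infty$-Laplacian, uniqueness under sublinear growth is due to
Crandall--Gunnarsson--Wang~\cite{CGW}. The idea of using rapidly oscillating
data to disprove nonlinear versions of linear theorems goes back to Wolff's
counterexample to the Fatou theorem~\cite{Wolff}, see also
Llorente--Manfredi--Wu~\cite{LMW}. Those constructions exploit the failure of
the mean value property, while ours exploits the small conductivity of the
boundary layer. The proof of Theorem~\ref{thm-unique} is a variant of the
sliding method of Berestycki--Nirenberg~\cite{BN}.

The paper is organized as follows. Section~\ref{sect-prelim} collects the
standard estimates. In Section~\ref{sect-ins} we define insulated solutions and
show that they transmit perturbations from one scale to the next with almost no
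loss. Sufficient conditions for insulation are given in Section~\ref{sect-osc}.
Theorems~\ref{thm-power} and~\ref{thm-log} are proved in
Section~\ref{sect-non}, and Theorem~\ref{thm-unique} in Section~\ref{sect-bdd}.

\section{Notation and preliminaries}\label{sect-prelim}

We write $x=(x',x_n)$, $B_r=B(0,r)$ and $B_r^+=B_r\cap H$, and identify
$\partial H$ with $\R^{n-1}$. The letters $C$ and $c$ denote positive constants
which may change between occurrences. Unless otherwise said, they depend only
on $n$ and $p$.

The following facts can be found in~\cite{HKM}. Let $G$ be a ball or a
half-ball. Every $F\in C(\partial G)$ has a unique extension
$u\in C(\overline G)$ which is $p$-harmonic in $G$. If
$F\in C(\overline G)\cap W^{1,p}(G)$, then $u$ minimizes
$\int_G|\nabla u|^p\,dx$ in $F+W_0^{1,p}(G)$. Ordered boundary values give
ordered extensions (the comparison principle). A $p$-harmonic function is
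constant near each local extremum (the strong maximum principle).

If $u$ is $p$-harmonic in $B=B(x,r)$, then $u\in C^1(B)$ and
\begin{gather}
u(x)\le C\biggl(r^{-n}\int_B u_+^p\,dy\biggr)^{1/p},\label{eq-sup}\\
|\nabla u(x)|\le C\biggl(r^{-n}\int_B|\nabla u|^p\,dy\biggr)^{1/p},
\qquad |\nabla u(x)|\le\frac Cr\sup_B|u|,\label{eq-grad}
\end{gather}
see~\cite{HKM}, DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tolk}.
We also need the local form of the boundary estimate of
Lieberman~\cite{Lieb}. The right-hand side is linear because the equation is
homogeneous.

\begin{thm}\label{thm-Lieb}
There is $\beta=\beta(n,p)\in(0,1)$ with the following property. If
$u\in C(\overline{B_1^+})\cap W^{1,p}(B_1^+)$ is $p$-harmonic in $B_1^+$ and
its restriction $f$ to $B_1\cap\partial H$ is $C^2$, then
\[
\|u\|_{C^{1,\beta}(\overline{B_{1/2}^+})}
\le C\Bigl(\sup_{B_1^+}|u|+\|f\|_{C^2(B_1\cap\partial H)}\Bigr).
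\]
\end{thm}

If $u\in C(\overline{B_r^+})$ is $p$-harmonic in $B_r^+$, then
\begin{equation}\label{eq-bdry}
|u(x)|\le\sup_{B_r\cap\partial H}|u|+C_0\frac{x_n}{r}\sup_{B_r^+}|u|,
\qquad x\in B_{r/2}^+.
\end{equation}
To see this, use as a barrier the increasing radial $p$-harmonic function with
centre $(x',-r/4)$ which is $0$ at distance $r/4$ and $1$ at distance $r/2$.
By \eqref{eq-grad} and translates of~\eqref{eq-bdry}, a locally bounded family
of solutions is equicontinuous at all points of $H$, and at those boundary
points where the data are equicontinuous. This justifies all passages to
convergent subsequences below.

\begin{lem}\label{lem-growth}
Let $0<\alpha<1$.
\begin{itemize}
\item[\rm(a)] Let $\omega\ge0$ be nondecreasing on $[0,\infty)$, with
$\omega(\lambda r)\le C_\omega\lambda^\alpha\omega(r)$ for $\lambda\ge1$.
If $u\in C(\overline{B_R^+})$ is $p$-harmonic in $B_R^+$ and
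$|u(x)|\le\omega(|x|)$ on $\partial B_R^+$, then $|u(x)|\le C\omega(|x|)$ in
$B_R^+$, where $C=C(n,p,\alpha,C_\omega)$.
\item[\rm(b)] If $u$ is a solution with $\alpha$-H\"older continuous boundary
data and $u(x)=O(|x|^\alpha)$ as $x\to\infty$, then $u$ is $\alpha$-H\"older
continuous in $\clH$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $M(r)=\sup_{B_r^+}|u|$ and fix $0<\theta\le\frac12$ with
$C_0\theta\le\frac12\theta^\alpha$. By~\eqref{eq-bdry},
$M(\theta r)\le\omega(r)+\frac12\theta^\alpha M(r)$ for $r\le R$.
Since $M(R)\le\omega(R)$, iteration gives
\[
M(r)\le\sum_{j=0}^\infty2^{-j}\theta^{j\alpha}\omega(\theta^{-j-1}r)
\le C\omega(r).
\]

(b) Let $y\in\partial H$. For large $R$ we have
$|u(x+y)-u(y)|\le C|x|^\alpha$ on $\partial B_R^+$, where $C$ depends on $u$ but
not on $y$ or $R$. By~(a), such a bound holds in all of $H$. Hence
$|\nabla u(x)|\le Cx_n^{\alpha-1}$ by~\eqref{eq-grad}, and these two estimates
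give the claim.
\end{proof}

Finally, let $u$ be a solution whose boundary data have an extension
$F\in C(\clH)$ belonging to $W^{1,p}(B_r^+)$ for all $r$. Then also
$u\in W^{1,p}(B_r^+)$ for all $r$. This follows by testing the equation with
$(\pm(u-F)-t)_+\zeta^p$, where $0\le\zeta\in C_0^\infty(\R^n)$, and letting
$t\to0+$. This applies to the solutions in the proofs of
Theorems~\ref{thm-power} and~\ref{thm-log}.

\section{Insulated solutions}\label{sect-ins}

\emph{In Sections~\ref{sect-ins}--\ref{sect-non} we assume that $1<p<2$.}

\medskip

For $a,\xi\in\R^n$, let
\[
E(a,\xi)=|a+\xi|^p-|a|^p-p|a|^{p-2}a\cdot\xi
\quad\text{and}\quad
\Phi(a,\xi)=(|a|+|\xi|)^{p-2}|\xi|^2,
\]
both extended by continuity. It is a standard consequence of Taylor's formula
that $c\Phi\le E\le C\Phi$, cf.\ the shifted $N$-functions of
Diening--Ettwein~\cite{DE}. The function $\Phi$ increases with $|\xi|$, and
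\begin{equation}\label{eq-Phi}
\Phi(a,\xi)\le\min\{|\xi|^p,|a|^{p-2}|\xi|^2\},\qquad
\Phi(a,\xi+\xi')\le4\Phi(a,\xi)+4\Phi(a,\xi').
\end{equation}
By the mean value theorem,
\begin{equation}\label{eq-small-a}
\bigl|E(a,\xi)-|\xi|^p\bigr|\le C|a|^{p-1}(1+|\xi|^p)\qquad\text{if }|a|\le1.
\end{equation}
If $u$ and $u+w$ belong to $W^{1,p}(B_r^+)$ and are $p$-harmonic, and
$w-\psi\in W_0^{1,p}(B_r^+)$, then
\begin{equation}\label{eq-min}
\int_{B_r^+}E(\nabla u,\nabla w)\,dx\le\int_{B_r^+}E(\nabla u,\nabla\psi)\,dx.
\end{equation}
Indeed, $u+w$ minimizes the $p$-energy, and the linear terms on the two sides
agree by the equation for $u$.

\begin{deff}\label{def-ins}
Let $0<\eps\le\frac12$. A $p$-harmonic function
$u\in C(\overline{B_1^+})\cap W^{1,p}(B_1^+)$ is \emph{$\eps$-insulated} if
\begin{itemize}
\item[(a)] $|\nabla u(x)|\le\eps$ for all $x\in B_1$ with $x_n>\eps$;
\item[(b)] there is a Lipschitz function $\chi:\overline{B_1^+}\to[0,1]$ such
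that $\chi=0$ when $x_n=0$, $\chi=1$ when $x_n\ge\eps$, and
\[
\int_{B_1^+}\Phi(\nabla u,\nabla\chi)\,dx\le\eps.
\]
\end{itemize}
\end{deff}

Condition~(b) says that the flat boundary has small capacity with respect to
the energy in~\eqref{eq-min}. Both conditions become weaker as $\eps$
increases. The next estimate is the main tool of the paper. Put
\[
\gamma=\frac{2-p}{p}\quad\text{and}\quad m=\frac{(2n+6)p}{p-1}.
\]

\begin{prop}\label{prop-key}
There are $\delta_0\in(0,\frac18)$ and $C_1$, depending only on $n$ and $p$,
such that the following holds for $0<\delta\le\delta_0$ and $0\le M\le1$.
Let $u$ be $\delta^m$-insulated, and let $v\in C(\overline{B_1^+})$ be
$p$-harmonic in $B_1^+$, with $v\ge u$ on $\partial B_1^+$ and
\[
v\ge u+M\qquad\text{on }\{x:|x|=1,\ x_n\ge\delta\}.
\]
Then
\[
v\ge u+M-C_1\delta^\gamma\qquad\text{on }
\{x:|x|\le\tfrac12,\ x_n\ge\tfrac14\delta\}.
\]
\end{prop}

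\begin{proof}
Let $\eps=\delta^m$ and $\eta=\delta^{-2p}\eps^{1-1/p}\le\delta^{2n+2}$.
We shall compare $v-u$ with the solution $h$ of a Neumann problem.

Let $\Gamma=\partial B_1\cap\partial H$. Choose a smooth function
$0\le\psi\le1$, even in $x_n$, such that $\psi=0$ where
$\dist(x,\Gamma)\le2\delta$, $\psi=1$ where $\dist(x,\Gamma)\ge4\delta$, and
$|D^j\psi|\le C\delta^{-j}$ for $j=1,2$. Let $h$ be $p$-harmonic in the whole
ball $B_1$, with boundary values $M\psi$. Then $h$ is even in $x_n$ and
$0\le h\le M$. As $\Gamma$ has codimension two, the minimizing property and the
Poincar\'e inequality for $h-M\psi$ give
\[
\int_{B_1}(|\nabla h|^p+|M-h|^p)\,dx\le C\delta^{2-p}.
\]
Hence, by~\eqref{eq-sup},
\begin{equation}\label{eq-h}
h\ge M-C_2\delta^\gamma\qquad\text{in }B_{3/4}.
\end{equation}
For $x,y\in\partial B_1$ we have
\[
|\psi(x)-\psi(y)-\nabla\psi(y)\cdot(x-y)|
\le C\delta^{-2}|x-y|^2=2C\delta^{-2}(1-x\cdot y).
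\]
Comparison with affine functions shows that
$|h(x)-h(y)|\le C\delta^{-2}|x-y|$ for $x\in B_1$ and $y\in\partial B_1$.
Comparing $h$ with its translates, we get $|\nabla h|\le C\delta^{-2}$ in $B_1$.

Let $\chi$ be as in Definition~\ref{def-ins}, and let $u+w$ be $p$-harmonic in
$B_1^+$ with boundary values $u+h\chi$. On $\partial B_1^+$, the function
$h\chi$ is at most $M$ and vanishes where $x_n<\delta$. Therefore $v\ge u+w$,
and it suffices to estimate $w$ from below.

Let $G=\{x\in B_1:x_n>\eps\}$. By \eqref{eq-min} and~\eqref{eq-Phi},
\begin{align*}
\int_GE(\nabla u,\nabla w)\,dx
&\le\int_GE(\nabla u,\nabla h)\,dx
 +C\int_{B_1^+\setminus G}(|\nabla h|^p+\Phi(\nabla u,\nabla\chi))\,dx\\
&\le\int_GE(\nabla u,\nabla h)\,dx+C\delta^{-2p}\eps.
\end{align*}
In $G$ we have $|\nabla u|\le\eps$. If $\delta_0$ is small,
then~\eqref{eq-small-a} first shows that $\int_G|\nabla w|^p\,dx\le C$, and
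next, since $\eps^{p-1}\le\eta$, that
\begin{equation}\label{eq-energy}
\int_G|\nabla w|^p\,dx\le\int_G|\nabla h|^p\,dx+C\eta.
\end{equation}

Extend $z=w-h\chi\in W_0^{1,p}(B_1^+)$ by zero. Note that $z=w-h$ in $G$, so
$\|\nabla z\|_{L^p(G)}\le C$. The function
\[
\tilde z(x)=z\bigl(x',\eps+\bigl||x_n|-\eps\bigr|\bigr)
\]
belongs to $W_0^{1,p}(B_1)$, is even in $x_n$, and equals $z$ in $G$. Testing
the equation for $h$ with $\tilde z$ yields
\[
\biggl|\int_G|\nabla h|^{p-2}\nabla h\cdot\nabla z\,dx\biggr|
\le\int_{B_1^+\setminus G}|\nabla h|^{p-1}|\nabla\tilde z|\,dx
\le C\delta^{-2(p-1)}\eps^{1-1/p}\le C\eta.
\]
Together with~\eqref{eq-energy}, this gives
$\int_GE(\nabla h,\nabla z)\,dx\le C\eta$. Integrating along vertical lines and
using H\"older's inequality, we obtain
\begin{align}
\int_G|z|^p\,dx&\le\int_G|\nabla z|^p\,dx\nonumber\\
&\le\biggl(\int_G\Phi(\nabla h,\nabla z)\,dx\biggr)^{p/2}
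\biggl(\int_G(|\nabla h|+|\nabla z|)^p\,dx\biggr)^{1-p/2}
\le C\eta^{p/2}.\label{eq-z}
\end{align}

Now let $|x|\le\frac12$ and $x_n\ge\frac14\delta$. Then
$B:=B(x,\frac18\delta)\subset G\cap B_{3/4}$, and $|u-u(x)|\le\eps$ in $B$.
By~\eqref{eq-h}, the $p$-harmonic function
\[
g=u(x)+M-C_2\delta^\gamma-\eps-(u+w)
\]
satisfies $g\le h-w=-z$ in $B$. From \eqref{eq-sup} and~\eqref{eq-z} we get
$g(x)\le C\delta^{-n/p}\eta^{1/2}\le C\delta$. Since $\gamma<1$, it follows that
$w(x)\ge M-C_1\delta^\gamma$.
\end{proof}

\section{Oscillating boundary data}\label{sect-osc}

The two lemmas in this section provide the two conditions in
Definition~\ref{def-ins}. The first one gives exponential decay in the frequency
of the data, while the second one requires only a polynomially large amplitude.
This is why the two conditions can hold simultaneously.

\begin{lem}\label{lem-decay}
Let $u$ be $p$-harmonic in $B=B(x,r)$, and let $\ell>0$. Assume that every
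closed ball of radius $\ell$ contained in $B$ contains a zero of $u$. Then
\[
|\nabla u(x)|\le\frac Cr e^{-cr/\ell}\sup_B|u|.
\]
\end{lem}

\begin{proof}
By~\eqref{eq-grad}, there is $\Lambda=\Lambda(n,p)\ge2$ such that
\[
|u(y)|\le\ell\sup_{B(y,\ell)}|\nabla u|\le\tfrac12\sup_{B(y,\Lambda\ell)}|u|
\qquad\text{whenever }B(y,\Lambda\ell)\subset B.
\]
Iteration gives $\sup_{B(x,r/2)}|u|\le2^{1-r/(2\Lambda\ell)}\sup_B|u|$, and
\eqref{eq-grad} concludes the proof.
\end{proof}

Let $q=\frac12(p+2)$, so that $p<q<2$.

\begin{lem}\label{lem-layer}
There is $m'=m'(n,p)$ with the following property. Let $K\ge2$,
$0<\eps\le\frac12$ and $A\ge(K/\eps)^{m'}$. Let $\Sigma\subset\partial H$ be
closed, put $d=\min\{1,\dist(\,\cdot\,,\Sigma)\}$, and assume that
\begin{equation}\label{eq-Sigma}
|\{x\in B_1:d(x)<t\}|\le Kt^q,\qquad 0<t\le1.
\end{equation}
Let $u\in C(\overline{B_2^+})\cap W^{1,p}(B_2^+)$ be $p$-harmonic with
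$|u|\le AK$. Assume that its boundary values $f$ are $C^2$ on
$(B_2\cap\partial H)\setminus\Sigma$, and that on this set
\begin{equation}\label{eq-f}
|\nabla f|\ge\frac{Ad^4}{K}\quad\text{and}\quad
|\nabla f|+|D^2f|\le\frac{AK}{d^2}.
\end{equation}
Then $u$ satisfies condition\/~{\rm(b)} in Definition~\ref{def-ins}.
\end{lem}

\begin{proof}
Let $\lambda=K/\eps\ge4$, $t=\lambda^{-m_1}$ and $s=\lambda^{-m_2}$. The
exponents $m_1$, $m_2$ and $m'$ will be chosen in this order, depending only on
$n$ and $p$. First choose $m_1$ so that $2t\le\eps$ and
$4Kt^{q-p}\le\frac12\eps$.

Let $x\in B_1^+$ satisfy $d(x)\ge t$ and $x_n\le s\le\frac18t$, and let
$y=(x',0)$. Then $d(y)\ge\frac12t$. Theorem~\ref{thm-Lieb}, rescaled to
$B(y,\frac14t)\cap H$, gives
\[
|\nabla u(x)-\nabla u(y)|\le CAKt^{-3}s^\beta.
\]
Moreover, $|\nabla u(y)|\ge|\nabla f(y)|\ge At^4/(16K)$. If $m_2$ is large
enough, we thus have $|\nabla u(x)|\ge At^4/(32K)$ at all such points $x$.

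Now put
\[
\chi(x)=\min\{1,\,x_n/s,\,(d(x)/t-1)_+\}.
\]
Then $\chi=0$ when $x_n=0$, and $\chi=1$ when $x_n\ge\eps$. At almost every
point where $\nabla\chi\ne0$, either $d<2t$ and $|\nabla\chi|\le1/t$, or
$d\ge t$, $x_n\le s$ and $|\nabla\chi|=1/s$. By \eqref{eq-Phi}
and~\eqref{eq-Sigma},
\[
\int_{B_1^+}\Phi(\nabla u,\nabla\chi)\,dx
\le4Kt^{q-p}+\frac Cs\Bigl(\frac{At^4}{K}\Bigr)^{p-2}.
\]
As $p<2$, the last term is at most $\frac12\eps$ when $m'$ is large enough.
\end{proof}

\section{Nonuniqueness}\label{sect-non}

We begin with the self-similar data, for which a fixed small loss at each scale
can be tolerated.

\begin{proof}[Proof of Theorem~\ref{thm-power}]
Here the constants may also depend on $\alpha$, but not on $k$. The formula for
$f$ defines a function $F\in C(\clH)$, which belongs to $W^{1,p}(B_r^+)$ for all
$r$ since $p<n$. Solve the Dirichlet problem in $B_r^+$ with boundary values $F$
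and let $r\to\infty$ along a subsequence. By Lemma~\ref{lem-growth}\,(a), this
gives a solution $u$ with boundary data $f$ and $|u(x)|\le C|x|^\alpha$.

In view of Lemma~\ref{lem-growth}\,(b), it is enough to find another solution
which is $O(|x|^\alpha)$. Suppose that there is none. With $\tau=e^{\pi/k}$ we
have $f(\tau x)=-\tau^\alpha f(x)$, and consequently
\begin{equation}\label{eq-anti}
u(\tau x)=-\tau^\alpha u(x),\qquad x\in H.
\end{equation}

Fix $\delta\le\delta_0$ such that $1-C_1\delta^\gamma\ge2^{-\alpha}$, and let
$\eps=\delta^m$. We claim that, for large $k$, a multiple of $u$ is
$\eps$-insulated. The radial derivative of $f$ is
\[
(\alpha^2+k^2)^{1/2}|x|^{\alpha-1}\sin(k\log|x|+\vartheta)
\]
for some $\vartheta\in\R$. Let $\Sigma$ consist of the origin and the spheres in
$\partial H$ on which this derivative vanishes. Their radii form a geometric
sequence with ratio $\tau$, and at most $Ck\log(4/t)$ of them lie in $[t,2]$.
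Hence
\[
|\{x\in B_1:d(x)<t\}|\le Ckt^2\log(4/t)\le Ckt^q,\qquad 0<t\le1.
\]
On $(B_2\cap\partial H)\setminus\Sigma$ we have $|\nabla f|\ge cd$ and
$|\nabla f|+|D^2f|\le Ck^2/d^2$. So Lemma~\ref{lem-layer} applies to $Au$, with
$K=Ck^2$ and $A=(K/\eps)^{m'}$.

By~\eqref{eq-anti}, $u$ has a zero on every segment $[y,\tau y]$, $y\in H$. For
$y\in B_2^+$, its length is at most $4\pi/k$. Lemma~\ref{lem-decay} therefore
shows that
\[
|\nabla(Au)(x)|\le\frac{CA}{\eps}e^{-c\eps k}
\qquad\text{if }x\in B_1\text{ and }x_n>\eps.
\]
Since $A$ grows polynomially in $k$, this is at most $\eps$ for large $k$.
Thus $Au$ is $\eps$-insulated.

For large $k$ there is also an even power $R$ of $\tau$ with $2\le R\le4$, and
then $u(Rx)=R^\alpha u(x)$. For $N\ge1$, let $v_N$ be $p$-harmonic in
$B_{R^N}^+$ with boundary values
\[
Au(x)+R^{N\alpha}\min\{1,x_n/(\delta R^N)\}.
\]
Then $v_N\ge Au$. We show by downward induction that, for $0\le j\le N$,
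\begin{equation}\label{eq-ind}
v_N\ge Au+R^{j\alpha}\qquad\text{on }\{x:|x|=R^j,\ x_n\ge\delta R^j\}.
\end{equation}
This is clear for $j=N$. If it holds for some $j\ge1$, apply
Proposition~\ref{prop-key} with $M=1$ to $Au$ and
$x\mapsto R^{-j\alpha}v_N(R^jx)$. It gives
\[
v_N-Au\ge2^{-\alpha}R^{j\alpha}\ge R^{(j-1)\alpha}
\qquad\text{when }|x|\le\tfrac12R^j\text{ and }x_n\ge\tfrac14\delta R^j,
\]
which contains~\eqref{eq-ind} for $j-1$.

By Lemma~\ref{lem-growth}\,(a), $|v_N(x)|\le CA|x|^\alpha$. A subsequence of
$v_N/A$ thus converges to a solution $v$ with boundary data $f$ and
$|v(x)|\le C|x|^\alpha$. By~\eqref{eq-ind} with $j=0$, we have $v\ge u+1/A$ at
$(0,\dots,0,1)$. This is a contradiction.
\end{proof}

To obtain bounded differences, the losses must be summable over the scales.
We therefore let the frequency grow, and replace~\eqref{eq-anti} by reflection
symmetries.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
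We may assume that $n=3$, since the functions can be taken independent of the
other tangential variables. Put
\[
\sigma=1+\frac{2(m+1)}{\gamma}\quad\text{and}\quad\kappa=3\sigma m'.
\]
These numbers depend only on $p$. For $j\ge1$, let $A_j=j^\kappa$ and let $k_j$
be the largest power of $2$ not exceeding $j^\sigma$. For $j\le0$, let $A_j=8^j$
and $k_j=1$. In polar coordinates on $\partial H$, define $f(0)=0$ and
\[
f=A_j\sin^3(\pi\log_2r)\sin(k_j\theta)
\qquad\text{for }2^j\le r\le2^{j+1},\ j\in\Z.
\]
Then $f\in C^2(\partial H)$ and
\[
|f|\le C\log^\kappa(2+r),\qquad|\nabla f|\le C\min\{1,r^{-1/2}\},
\qquad|D^2f|\le C.
\]
In particular, $f$ is $\frac12$-H\"older continuous. Its extension
$F(x)=f(x')(1-x_3/|x'|)_+$, with $F=0$ on the $x_3$-axis, is Lipschitz in
$\clH$.

Let $h_N$ be $p$-harmonic in $B_{2^N}^+$ with boundary values $F$. By
Lemma~\ref{lem-growth}\,(a),
\begin{equation}\label{eq-loggrowth}
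|h_N(x)|\le C\log^\kappa(2+|x|).
\end{equation}
A subsequence converges to a solution $u_0$ with boundary data $f$ and the same
bound. For $J\ge2$, put
\[
\delta_J=J^{-2/\gamma}\quad\text{and}\quad\eps_J=\delta_J^{m+1}=J^{1-\sigma}.
\]
We claim that $U_J(x)=u_0(2^Jx)$ is $\eps_J$-insulated for all large $J$. While
proving this we write $\eps=\eps_J$ and $A=A_J$.

We first check condition~(b). The boundary data $f_J(x)=f(2^Jx)$ have amplitude
$A_j$ and frequency $k_j$ in the annulus $2^{j-J}\le r\le2^{j-J+1}$. Let
$\Sigma$ consist of the origin, the circles bounding these annuli, and the
radial segments in each annulus on which $\cos(k_j\theta)=0$. Only the annuli
with $j\le J$ meet $B_2$. Summing over them, we find that
\[
|\{x\in B_1:d(x)<t\}|\le Ck_Jt^2,\qquad 0<t\le1.
\]
For $j\le J$ we have $A_j8^{J-j}\ge cA$. Using the angular derivative, we get in
the $j$th annulus that
\[
|\nabla f_J|\ge\frac{A_j}{r}|\sin(\pi\log_2r)|^3|\cos(k_j\theta)|
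\ge\frac{cA_j}{r}\Bigl(\frac dr\Bigr)^4\ge cAd^4.
\]
There we also have $|\nabla f_J|+|D^2f_J|\le CAk_J^2/d^2$, while $|U_J|\le CA$ in
$B_2^+$. Thus \eqref{eq-Sigma} and~\eqref{eq-f} hold with $K=CJ^{2\sigma}$.
Since $K/\eps=CJ^{3\sigma-1}$, we have $A\ge(K/\eps)^{m'}$ for large $J$, and
(b) follows from Lemma~\ref{lem-layer}.

To check~(a), let $N>J$ and $i=\lfloor J/4\rfloor$. Let $\widetilde F=F$ where
$|x'|\ge2^i$, and $\widetilde F=0$ elsewhere. This is a Lipschitz function.
Let $\tilde h_N$ be $p$-harmonic in $B_{2^N}^+$ with boundary values
$\widetilde F$. It also satisfies~\eqref{eq-loggrowth}. As $k_i$ divides $k_j$
for $j\ge i$, the function $\widetilde F$ is odd under reflection in each
vertical plane $\theta=l\pi/k_i$, $l\in\Z$. By uniqueness in the half-ball,
$\tilde h_N$ vanishes on these planes.

Put $U(x)=h_N(2^Jx)$ and $\widetilde U(x)=\tilde h_N(2^Jx)$. Let $x\in B_1$ with
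$x_3>\eps$, and let $B=B(x,\frac12\eps)$. Since $\eps k_i\ge cJ$, estimate
\eqref{eq-grad} and Lemma~\ref{lem-decay}, with $\ell=2\pi/k_i$, give
\begin{equation}\label{eq-UU}
|\nabla U|\le\frac{CA}{\eps}\quad\text{and}\quad
|\nabla\widetilde U|\le\frac{CA}{\eps}e^{-cJ}\qquad\text{in }B.
\end{equation}
The function $F-\widetilde F$ has gradient bounded by $C$ and vanishes outside
$B_{2^{i+1}}$. By \eqref{eq-min}, \eqref{eq-Phi} and scaling,
\[
\int_B\Phi(\nabla\widetilde U,\nabla(U-\widetilde U))\,dy
\le C2^{J(p-3)}2^{3i}\le C2^{-J/4}.
\]
In view of~\eqref{eq-UU}, this implies that
\[
\int_B|\nabla(U-\widetilde U)|^2\,dy\le C(A/\eps)^{2-p}2^{-J/4}.
\]
Hence, by~\eqref{eq-grad} and H\"older's inequality,
\[
|\nabla U(x)|\le\frac{CA}{\eps}e^{-cJ}
+C\eps^{-3/2}\Bigl(\frac A\eps\Bigr)^{1-p/2}2^{-J/8}.
\]
As $A$ and $1/\eps$ are powers of $J$, the right-hand side is at most $\eps$ for
large $J$, independently of $N$. Letting $N\to\infty$ proves~(a), and with it
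the claim.

Now fix $b>0$, and let $\Lambda=\max\{1,b\}$ and
\[
M_J=\frac b\Lambda-C_1\sum_{j>J}j^{-2}.
\]
Since $\Phi(a/\Lambda,\xi)\le\Lambda\Phi(a,\xi)$, the function $U_J/\Lambda$ is
$\Lambda\eps_J$-insulated for large $J$. We can therefore choose $J_0$ so that,
for $J\ge J_0$, it is $\delta_J^m$-insulated, and moreover
$\delta_J\le\delta_0$, $2^J\delta_J\ge1$ and $M_J\ge0$.

For $N>J_0$, let $v_N$ be $p$-harmonic in $B_{2^N}^+$ with boundary values
$u_0+b\min\{1,x_3\}$. Then $u_0\le v_N\le u_0+b$. The inequality
\begin{equation}\label{eq-cap}
v_N\ge u_0+\Lambda M_J\qquad\text{on }\{x:|x|=2^J,\ x_3\ge2^J\delta_J\}
\end{equation}
holds for $J=N$. If it holds for some $J>J_0$, then
Proposition~\ref{prop-key}, together with $\delta_J^\gamma=J^{-2}$, gives
\begin{equation}\label{eq-inner}
v_N\ge u_0+\Lambda M_{J-1}
\qquad\text{on }\{x:|x|\le2^{J-1},\ x_3\ge2^{J-2}\delta_J\}.
\end{equation}
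This contains~\eqref{eq-cap} for $J-1$. Thus \eqref{eq-inner} holds whenever
$J_0<J\le N$.

A subsequence of $v_N$ converges to a solution $u_b$ with boundary data $f$.
It satisfies $u_0\le u_b\le u_0+b$, as well as~\eqref{eq-inner} for all
$J>J_0$. Since $\delta_J\to0$ and $\Lambda M_J\to b$, it follows that
$u_b-u_0\to b$ at infinity in every cone $\{x:x_3\ge\eta|x|\}$. For $b<0$, we
apply the same argument to $-u_0$.

Finally, each $u_b$ is $\frac12$-H\"older continuous by
Lemma~\ref{lem-growth}\,(b), so its oscillation on unit balls is uniformly
bounded. Theorem~\ref{thm-Lieb} and~\eqref{eq-grad}, applied after subtracting
constants, show that $\nabla u_b$ is bounded.
\end{proof}

Although the construction uses exact symmetries, the conclusion is stable. In
particular, uniqueness also fails for some $C^\infty$ data.

\begin{cor}\label{cor-stable}
Let $f$ and $u_0$ be as in Theorem~\ref{thm-log}. If $g\in C(\partial H)$ and
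$g-f$ is bounded, then there are infinitely many solutions $v$ with boundary
data $g$ such that $v-u_0$ is bounded.
\end{cor}

\begin{proof}
Let $L=\sup|g-f|$. Solve the Dirichlet problem in $B_r^+$ with boundary values
$u_b(x)+(g-f)(x')$, and let $r\to\infty$ along a subsequence. By the comparison
principle, this gives a solution $v_b$ with boundary data $g$ and
$|v_b-u_b|\le L$. Clearly $v_b\ne v_{b'}$ if $|b-b'|>2L$.
\end{proof}

\section{Bounded boundary data}\label{sect-bdd}

\emph{In this section we again allow all $1<p<\infty$.}

\medskip

Rescaling two different bounded solutions leads to two $p$-harmonic functions
whose difference has an interior maximum. The linear strong maximum principle
is available only where their gradients do not vanish. We get around this by
sliding with similarities, and use the vanishing of the gradients to show that
the maximum does not change during the sliding.

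\begin{proof}[Proof of Theorem~\ref{thm-unique}]
A bounded solution is obtained by exhausting $H$ by half-balls. Suppose that $u$
and $v$ are bounded solutions with boundary data $f$, and that
$M:=\sup_H(v-u)>0$.

Let $\mathcal F$ be the set of all locally uniform limits $(U,V)$ in
$\clH\setminus\{0\}$ of sequences $(u(R_j\,\cdot\,),v(R_j\,\cdot\,))$ with
$R_j\to\infty$. By the assumption on $f$ and the remark after~\eqref{eq-bdry},
$\mathcal F$ is nonempty and compact. It is also invariant under dilations.
Every $(U,V)\in\mathcal F$ satisfies $V-U\le M$, and $V=U$ on
$\partial H\setminus\{0\}$. By the comparison principle, the maximum of $v-u$
over $\clH\cap\partial B_R$ tends to $M$ as $R\to\infty$. Hence $V-U$ attains
the value $M$ on $H\cap\partial B_1$.

By compactness, there is $0<\eta<\frac14$ such that, for all
$(U,V)\in\mathcal F$ and $x,y\in\clH\setminus\{0\}$,
\begin{equation}\label{eq-near}
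V(y)-U(x)\le\tfrac12M
\qquad\text{if }x_n\le2\eta|x|\text{ and }|x-y|\le\eta|x|.
\end{equation}
Let $\Gamma=\{x\ne0:x_n\ge\eta|x|\}$. Let $L$ be the sum of a skew-symmetric
matrix and a multiple of the identity, with $\|L\|\le1$. The maps $T_s=e^{sL}$
are similarities, and so preserve $p$-harmonicity. Choose $s_0>0$, independent
of $L$, so that $\|T_s-I\|\le\frac12\eta$ for $|s|\le s_0$, and put
\[
\mu(s)=\max\{V(T_sx)-U(x):(U,V)\in\mathcal F,\ x\in\Gamma\},\qquad|s|\le s_0.
\]
The maximum exists because we can restrict to $|x|=1$. We have $\mu(0)=M$, and
by~\eqref{eq-grad}, $\mu$ is Lipschitz with a constant independent of $L$. After
decreasing $s_0$, we may assume that $\mu>\frac12M$.

Fix $|s|<s_0$ and a pair $(U,V)$ for which the set
\[
Z=\{x\in\Gamma:V(T_sx)-U(x)=\mu(s)\}
\]
is nonempty. By~\eqref{eq-near}, $Z$ is a proper relatively closed subset of the
interior of $\Gamma$, which is connected. So some $z\in Z$ is not an interior
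point of $Z$. The gradients of $V\circ T_s$ and $U$ agree at $z$. If they were
nonzero, then $V\circ T_s-U$ would solve a linear uniformly elliptic equation in
divergence form near $z$, and would thus be constant near its maximum point $z$.
Hence $\nabla V(T_sz)=0$, and
\[
\mu(t)\ge V(T_tz)-U(z)=\mu(s)+o(|t-s|)\qquad\text{as }t\to s.
\]
It follows that $\mu'=0$ wherever it exists. As $\mu$ is Lipschitz,
$\mu\equiv M$.

Now fix $(U,V)\in\mathcal F$ and any $z\in H$ with $V(z)-U(z)=M$. Then
$z\in\Gamma$ by~\eqref{eq-near}, and so
\[
V(e^{sL}z)\le U(z)+M=V(z)
\]
for all $L$ and $s$ as above. The points $e^{sL}z$ fill a neighbourhood of $z$.
By the strong maximum principle, $V$ is constant near $z$. Since $U\ge V-M$ with
equality at $z$, so is $U$. The nonempty set $\{x\in H:V(x)-U(x)=M\}$ is
therefore both open and closed in $H$. Hence $V-U\equiv M$, which
contradicts~\eqref{eq-near}.
\end{proof}

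\begin{thebibliography}{99}

\bibitem{BN} \textsc{Berestycki, H.} and \textsc{Nirenberg, L.},
On the method of moving planes and the sliding method,
\emph{Bol. Soc. Brasil. Mat.} \textbf{22} (1991), 1--37.

\bibitem{BBM} \textsc{Bj\"orn, A., Bj\"orn, J.} and \textsc{Manolis, D.},
Boundary regularity and Wiener-type criteria at infinity for nonlinear elliptic
equations of $p$-Laplace type, \emph{Preprint}, 2025, arXiv:2511.12166.

\bibitem{CGW} \textsc{Crandall, M. G., Gunnarsson, G.} and \textsc{Wang, P.},
Uniqueness of $\infty$-harmonic functions and the eikonal equation,
\emph{Comm. Partial Differential Equations} \textbf{32} (2007), 1587--1615.

\bibitem{DiB} \textsc{DiBenedetto, E.},
$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic
equations, \emph{Nonlinear Anal.} \textbf{7} (1983), 827--850.

\bibitem{DE} \textsc{Diening, L.} and \textsc{Ettwein, F.},
Fractional estimates for non-differentiable elliptic systems with general
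growth, \emph{Forum Math.} \textbf{20} (2008), 523--556.

\bibitem{Han} \textsc{Hansevi, D.},
The Perron method for $p$-harmonic functions in unbounded sets in $\R^n$ and
metric spaces, \emph{Math. Z.} \textbf{288} (2018), 55--74.

\bibitem{HKM} \textsc{Heinonen, J., Kilpel\"ainen, T.} and \textsc{Martio, O.},
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

\bibitem{HPV} \textsc{Holopainen, I., Pigola, S.} and \textsc{Veronelli, G.},
Global comparison principles for the $p$-Laplace operator on Riemannian
manifolds, \emph{Potential Anal.} \textbf{34} (2011), 371--384.

\bibitem{Lieb} \textsc{Lieberman, G. M.},
Boundary regularity for solutions of degenerate elliptic equations,
\emph{Nonlinear Anal.} \textbf{12} (1988), 1203--1219.

\bibitem{Lind} \textsc{Lindqvist, P.},
On the growth of the solutions of the differential equation
$\dvg(|\nabla u|^{p-2}\nabla u)=0$ in $n$-dimensional space,
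\emph{J. Differential Equations} \textbf{58} (1985), 307--317.

\bibitem{LMW} \textsc{Llorente, J. G., Manfredi, J. J.} and \textsc{Wu, J.-M.},
$p$-harmonic measure is not additive on null sets,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{4} (2005), 357--373.

\bibitem{Tolk} \textsc{Tolksdorf, P.},
Regularity for a more general class of quasilinear elliptic equations,
\emph{J. Differential Equations} \textbf{51} (1984), 126--150.

\bibitem{Wolff} \textsc{Wolff, T. H.},
Gap series constructions for the $p$-Laplacian,
\emph{J. Anal. Math.} \textbf{102} (2007), 371--394.

\end{thebibliography}
\end{document}
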